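\documentclass[11pt]{amsart}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\numberwithin{equation}{section}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bc}{\mathbf c}
\newcommand{\bb}{\mathbf b}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}

\title[Monotonicity of the Dimension of Julia Sets]{\bfseries Strict Monotonicity and Convexity of the Hausdorff Dimension of Julia Sets from the Circle to the Cauliflower}
\author{Claude}
\date{Autonomous unpublished manuscript}


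\begin{document}

\begin{abstract}
Let $d(c)$ be the Hausdorff dimension of the Julia set of $z^2+c$. We prove that
\[
        d(c')-d(c)>\frac{c'^2-c^2}{4\log 2},\qquad 0\le c<c'\le\frac14,
\]
where the constant is optimal. Thus the dimension increases strictly all the way from the circle to the parabolic Julia set. Moreover, $d$ is strictly convex on $[0,1/4]$, and on each circle $|c|=\delta\le1/4$ its maximum is attained only at $c=\delta$. For an arbitrary sequence with $|c_n|\le\delta\le1/4$, the Julia set of the compositions of the maps $z^2+c_n$ is a Jordan curve whose dimension satisfies the sharp bound $d(\delta)$. All of these results are proved for $z^D+c$ in every degree $D\ge2$. The argument pulls the dynamics back to the circle by the B\"ottcher map, shows that the resulting weight has nonnegative Fourier coefficients, and compares the Perron values of the transfer matrices entry by entry.
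\end{abstract}

\maketitle

% ============================================================
\section{Introduction and main results}
\label{sec:introduction}
% ============================================================

Fix an integer $D\ge2$ and consider the polynomials
\begin{equation}\label{eq:family}
        f_c(z)=z^D+c,\qquad c\in\C.
\end{equation}
The Julia set $J_c$ is the boundary of the set of points whose orbits tend to infinity. We write
\[
        d(c):=\dimH J_c
\]
for its Hausdorff dimension, omitting $D$ from the notation. Background on polynomial dynamics and on the dimension theory of Julia sets can be found in \cite{Milnor2006,Urbanski2003}. Set
\begin{equation}\label{eq:parabolic-parameter}
        r_*:=D^{-1/(D-1)},\qquad c_*:=r_*-r_*^D=\Bigl(1-\frac1D\Bigr)r_*.
\end{equation}
The point $r_*$ is a parabolic fixed point of $f_{c_*}$. The Julia set is connected for $|c|\le c_*$ and disconnected for real $c>c_*$. In the quadratic case $c_*=1/4$, and as $c$ runs through $[0,1/4]$ the unit circle $J_0$ is deformed into the curve $J_{1/4}$ known as the cauliflower.

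The first theorem shows that the dimension increases throughout this deformation.

\begin{theorem}\label{thm:monotonicity}
Let $D\ge2$. The function $d$ is strictly increasing on $[0,c_*]$. More precisely,
\begin{equation}\label{eq:main-monotonicity}
        d(c')-d(c)>\frac{c'^2-c^2}{4\log D},\qquad 0\le c<c'\le c_*.
\end{equation}
\end{theorem}

The study of $d$ as a function of the parameter goes back to Bowen's pressure formula \cite{Bowen1979} and to Ruelle \cite{Ruelle1982}, who proved that $d$ is real analytic at hyperbolic parameters and that
\begin{equation}\label{eq:ruelle}
        d(c)=1+\frac{|c|^2}{4\log D}+O(|c|^3),\qquad c\to0.
\end{equation}
The next term was computed by Widom, Bensimon, Kadanoff, and Shenker \cite{WBKS1983}. By \eqref{eq:ruelle}, the constant in \eqref{eq:main-monotonicity} cannot be improved. Theorem~\ref{thm:monotonicity} also shows that Ruelle's quadratic approximation is a lower bound on all of $[0,c_*]$, and that $d'(c)\ge c/(2\log D)$ on $(0,c_*)$.

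Several global properties of $d$ are known. In the quadratic family, Zdunik's theorem \cite{Zdunik1990} gives $d(c)>1$ whenever $J_c$ is connected and $c\ne0,-2$, while Shishikura \cite{Shishikura1998} proved that $d(c)=2$ for generic $c$ in the boundary of the Mandelbrot set. Ransford \cite{Ransford1993} showed that $d$ is subharmonic on the hyperbolic set. None of these results determines the sign of a directional derivative at a given parameter.

Such signs have been obtained near special parameters of the quadratic family. Bodart and Zinsmeister \cite{BodartZinsmeister1996} proved that $d$ is continuous from the left at $1/4$; see McMullen \cite{McMullen2000} for a general continuity theorem. Douady, Sentenac, and Zinsmeister \cite{DSZ1997} proved that it is discontinuous from the right. The result closest to Theorem~\ref{thm:monotonicity} is due to Havard and Zinsmeister \cite{HavardZinsmeister2000}, who showed that
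\begin{equation}\label{eq:HZ}
        d'(c)\asymp\Bigl(\frac14-c\Bigr)^{d(1/4)-3/2}
\end{equation}
for $c<1/4$ sufficiently close to $1/4$. Jaksztas \cite{Jaksztas2020} extended this analysis to complex directions. Other parabolic parameters are treated in \cite{Jaksztas2011,JaksztasZinsmeister}, and the tip $c=-2$ in \cite{DGM2020,DGM2026}.

Formulas \eqref{eq:ruelle} and \eqref{eq:HZ} give monotonicity in unspecified neighborhoods of the two endpoints of $[0,1/4]$. Monotonicity on the whole interval has been visible in computations since the work of Bodart--Zinsmeister \cite{BodartZinsmeister1996} and McMullen \cite{McMullen1998}, who found $d(1/4)\approx1.0812$. Later work produced rapidly convergent algorithms \cite{JenkinsonPollicott2002} and rigorous computer-assisted lower bounds \cite{DGT2022}. To our knowledge, no proof of monotonicity on the whole interval has been given.

The method used here comes from spectral geometry. Cheng, Gui, Hu, Li, and Yao \cite{CGHLY2026} recently proved that the first Steklov eigenvalue of the regular $N$-gon of fixed perimeter increases with $N$. They transfer all polygons to one circle by conformal maps, observe that the resulting weight has positive Fourier coefficients depending monotonically on $N$, and conclude by a Perron comparison of positive matrices. We follow the same plan, with the B\"ottcher map $\Phi_c$ in place of the Schwarz--Christoffel map. Bowen's formula then involves the weight and the matrix
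\[
        w(\theta)=\Bigl|1-\frac{c}{\Phi_c(e^{-i\theta})}\Bigr|^{-t},
        \qquad
        A_{m,n}=\widehat w(Dm-n),\quad m,n\in\Z.
\]
Although $\Phi_c$ is not explicit, its functional equation forces these entries to be nonnegative for $c\ge0$. We prove that
\begin{equation}\label{eq:intro-entrywise}
        \partial_cA_{m,n}\ge\frac{tc}{2}\,A_{m,n},\qquad t\ge1,\quad 0\le c<c_*.
\end{equation}
The matrices are not self-adjoint, and hyperbolicity is lost at $c_*$, so the eigenvector argument of \cite{CGHLY2026} does not carry over. Strictness comes instead from a gain that is uniform over all entries, as in \eqref{eq:intro-entrywise}.

Other ingredients also have precedents. Expansions of the B\"ottcher conjugacy underlie the perturbative calculations in \cite{Ruelle1982,WBKS1983}. Monotonicity of a partition function in nonnegative Fourier couplings is the first Griffiths inequality, in the form given by Ginibre \cite{Ginibre1970}. Positivity of Taylor coefficients has been used to bound integral means of conformal maps from below; see \cite{Kayumov2006} and \cite[Chapter~8]{Pommerenke1992}.

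The same comparison gives the shape of the graph and identifies the directions in which the dimension is largest.

\begin{theorem}\label{thm:structure}
Let $D\ge2$. The function $d$ is strictly convex on $[0,c_*]$. Moreover,
\begin{equation}\label{eq:angular}
        d(c)\le d(|c|),\qquad c\in\C,\quad |c|\le c_*,
\end{equation}
and equality holds if and only if $c^{D-1}\in[0,\infty)$.
\end{theorem}

Inequality \eqref{eq:angular} persists when the parameter changes at every step. For a bounded sequence $\bc=(c_n)_{n\ge1}$, put
\begin{equation}\label{eq:nonautonomous}
        F_n:=f_{c_n}\circ\cdots\circ f_{c_1},\qquad
        \Omega_\bc:=\{z\in\C:F_n(z)\to\infty\},\qquad
        J_\bc:=\partial\Omega_\bc.
\end{equation}
These non-autonomous Julia sets were studied by Forn{\ae}ss and Sibony \cite{FornaessSibony1991}; for the dimension theory of uniformly expanding random systems, see Rugh \cite{Rugh2008}. For $D=2$ and $|c_n|\le\delta<1/4$, Br\"uck \cite{Bruck2001} proved that $J_\bc$ is a quasicircle and estimated its dimension. The bound supplied by the minimal expansion rate is $\log2/\log(1+\sqrt{1-4\delta})$, which diverges as $\delta\to1/4$. We obtain the optimal bound, including at the endpoint.

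\begin{theorem}\label{thm:nonautonomous}
Let $D\ge2$ and $0\le\delta\le c_*$. If $|c_n|\le\delta$ for all $n$, then $J_\bc$ is a Jordan curve and
\begin{equation}\label{eq:nonautonomous-bound}
        \dimH J_\bc\le d(\delta).
\end{equation}
\end{theorem}

The constant sequence $\delta$ gives equality. Since $d(c_*)<2$ by \cite{McMullen2000}, all these curves have zero area.

\begin{remark}\label{rem:scope}
For odd $D$, the maps $f_c$ and $f_{-c}$ are conjugate, and $[-c_*,c_*]$ is the entire real slice of the connectedness locus. Theorems~\ref{thm:monotonicity} and~\ref{thm:structure} show that $d$ is strictly convex on this whole slice. For even $D$ and $c<0$, the Fourier coefficients have both signs, and we obtain only the comparison \eqref{eq:angular}. In particular, we do not decide whether $d$ is monotone on $[-3/4,0]$ when $D=2$.
\end{remark}

Sections~\ref{sec:pullback} and~\ref{sec:matrices} set up the weighted circle model and its Fourier matrices. Section~\ref{sec:perron} contains the comparison principle and the proof of Theorem~\ref{thm:monotonicity}. Theorem~\ref{thm:structure} is proved in Section~\ref{sec:structure}, and Theorem~\ref{thm:nonautonomous} in Section~\ref{sec:nonautonomous}. Appendix~\ref{app:jordan} supplies the topological input.

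% ============================================================
\section{B\"ottcher pullback and the weighted circle model}
\label{sec:pullback}
% ============================================================

In this section all Julia sets are parametrized by $\T=\R/(2\pi\Z)$, on which the dynamics becomes $T\theta=D\theta$. Treating sequences of parameters costs nothing extra, so we do so from the start.

Let $\Sigma$ be the space of sequences $\bc=(c_n)_{n\ge1}$ with $|c_n|\le c_*$. It is compact in the product topology. We write $S\bc=(c_{n+1})_{n\ge1}$ for the shift and identify a constant sequence with its value. By \eqref{eq:parabolic-parameter}, every $f_c$ with $|c|\le c_*$ maps the disk
\[
        \Delta:=\{|z|<r_*\}
\]
into itself. The finite critical values of $F_n$ are the points $f_{c_n}\circ\cdots\circ f_{c_j}(0)$, $1\le j\le n$. Hence, for $\bc\in\Sigma$,
\begin{equation}\label{eq:trapping}
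        \Delta\cap\overline{\Omega_\bc}=\emptyset,
        \qquad\text{and all finite critical values of $F_n$ lie in $\Delta$.}
\end{equation}

\subsection{The B\"ottcher map}

The following construction is standard; compare \cite{Bruck2001,FornaessSibony1991} and \cite[Section~9]{Milnor2006}.

\begin{lemma}\label{lem:bottcher}
For $\bc\in\Sigma$ there is a conformal map $\Phi_\bc$ from $\{|\zeta|>1\}$ onto $\Omega_\bc$ such that $\Phi_\bc(\zeta)/\zeta\to1$ as $\zeta\to\infty$ and
\begin{equation}\label{eq:bottcher}
        \Phi_\bc(\zeta)^D+c_1=\Phi_{S\bc}(\zeta^D).
\end{equation}
\end{lemma}

\begin{proof}
Let $E=\{|z|>2\}$. Since $c_*<1$, we have $|f_{c_n}(z)|\ge\frac32|z|$ on $E$. Thus $\Omega_\bc$ is the increasing union of the sets $F_n^{-1}(E)$. Each of them is connected by the maximum principle, and by \eqref{eq:trapping} it is an unbranched covering of $E$ of degree $D^n$. The root $B_n=F_n^{1/D^n}$ with $B_n(z)\sim z$ at infinity therefore maps $F_n^{-1}(E)$ conformally onto $\{|\zeta|>2^{1/D^n}\}$. On $F_n^{-1}(E)$,
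\[
        B_{n+1}/B_n=(1+c_{n+1}F_n^{-D})^{1/D^{n+1}}=1+O(D^{-n}).
\]
Hence $B_n$ converges locally uniformly on $\Omega_\bc$. By the Carath\'eodory kernel theorem, the limit $B_\bc$ is a conformal map onto $\{|\zeta|>1\}$. It satisfies $B_{S\bc}\circ f_{c_1}=B_\bc^D$, and we take $\Phi_\bc=B_\bc^{-1}$.
\end{proof}

\subsection{Positivity of the Taylor coefficients}

By \eqref{eq:trapping}, $|\Phi_\bc|\ge r_*$. We may therefore write
\begin{equation}\label{eq:U-definition}
        \Phi_\bc(1/x)=x^{-1}e^{-U_\bc(x)},\qquad
        U_\bc(x)=\sum_{k\ge1}u_k(\bc)x^k,\qquad |x|<1.
\end{equation}

\begin{lemma}\label{lem:u-positive}
Each $u_k$ is a polynomial with nonnegative coefficients in finitely many of the variables $c_n$. Moreover,
\begin{equation}\label{eq:u-summable}
        \sum_{k\ge1}u_k(c_*)\le\log\frac1{r_*}.
\end{equation}
Consequently, $(\bc,\zeta)\mapsto\Phi_\bc(\zeta)$ extends continuously to $\Sigma\times\{|\zeta|\ge1\}$.
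\end{lemma}

\begin{proof}
Substitution of \eqref{eq:U-definition} into \eqref{eq:bottcher} gives $e^{-DU_\bc(x)}=e^{-U_{S\bc}(x^D)}-c_1x^D$. Taking logarithms,
\begin{equation}\label{eq:U-recursion}
        DU_\bc(x)=U_{S\bc}(x^D)+\sum_{j\ge1}\frac1j\Bigl(c_1x^De^{U_{S\bc}(x^D)}\Bigr)^j.
\end{equation}
The series converges because the expression in parentheses equals $c_1/\Phi_{S\bc}(x^{-D})$, whose modulus is at most $c_*/r_*<1$. The coefficient of $x^k$ on the right is a polynomial with nonnegative coefficients in $c_1$ and the numbers $u_l(S\bc)$ with $l\le k/D$. The first assertion follows by induction on $k$.

For $0<x<1$, the number $U_{c_*}(x)$ is real, and $|\Phi_{c_*}|\ge r_*$ gives $U_{c_*}(x)\le-\log(xr_*)$. Letting $x\to1$ proves \eqref{eq:u-summable}. Finally, $|u_k(\bc)|\le u_k(c_*)$ on $\Sigma$, so the series in \eqref{eq:U-definition} converges uniformly on $\Sigma\times\{|x|\le1\}$.
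\end{proof}

Define $\gamma_\bc(\theta):=\Phi_\bc(e^{-i\theta})$. This map sends $\T$ continuously onto $\partial\Omega_\bc=J_\bc$, and
\begin{equation}\label{eq:conjugacy}
        F_n\circ\gamma_\bc=\gamma_{S^n\bc}\circ T^n.
\end{equation}

\begin{proposition}\label{prop:jordan}
For every $\bc\in\Sigma$, the map $\gamma_\bc:\T\to J_\bc$ is a homeomorphism.
\end{proposition}

For constant sequences this is classical. A proof for all of $\Sigma$ is given in Appendix~\ref{app:jordan}.

\subsection{The weight}

For a constant parameter $|c|\le c_*$, set
\begin{equation}\label{eq:V-definition}
        V_c(x):=-\log\Bigl(1-\frac{c}{\Phi_c(1/x)}\Bigr)
        =\sum_{j\ge1}\frac{c^jx^j}{j}e^{jU_c(x)}
        =\sum_{k\ge1}v_k(c)x^k,
\end{equation}
and let $v(c)=(v_k(c))_{k\ge1}$.

\begin{lemma}\label{lem:v-positive}
For every $k\ge1$, the difference $v_k(c)-c^k/k$ is a polynomial in $c$ with nonnegative coefficients. Moreover, $\sum_kv_k(c_*)\le\log D$, and
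\begin{equation}\label{eq:v-values}
        v_1(c)=c,\qquad v_{D+1}(c)=\frac{c^2}{D}+\frac{c^{D+1}}{D+1}.
\end{equation}
For each $|c|\le c_*$ there is a continuous real function $q$ on $\T$ such that
\begin{equation}\label{eq:cohomology}
        \log|f_c'(\gamma_c(\theta))|
        =\log D-\re V_c(e^{i\theta})+q(\theta)-q(T\theta).
\end{equation}
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{eq:V-definition} and Lemma~\ref{lem:u-positive}. By \eqref{eq:u-summable},
\[
        \sum_kv_k(c_*)\le-\log(1-c_*/r_*)=\log D.
\]
Equation \eqref{eq:U-recursion} gives $U_c(x)=(c/D)x^D+O(x^{2D})$. Only $j=1$ contributes to the coefficient of $x$ in \eqref{eq:V-definition}, and only $j=1$ and $j=D+1$ contribute to that of $x^{D+1}$. This proves \eqref{eq:v-values}.

For a constant sequence, \eqref{eq:U-recursion} reads $DU_c(x)=(U_c+V_c)(x^D)$, that is,
\[
        (D-1)U_c(x)=V_c(x)+(U_c+V_c)(x^D)-(U_c+V_c)(x).
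\]
Since $\log|f_c'(\gamma_c(\theta))|=\log D-(D-1)\re U_c(e^{i\theta})$, we obtain \eqref{eq:cohomology} with $q(\theta)=\re(U_c+V_c)(e^{i\theta})$.
\end{proof}

% ============================================================
\section{Fourier matrices and the dimension equation}
\label{sec:matrices}
% ============================================================

Averaging over the $D$ preimages of a point retains only the frequencies divisible by $D$. This gives the transfer operator a simple matrix, whose growth rate determines the dimension.

\subsection{The transfer matrix}

Let $dm=d\theta/2\pi$ and $\widehat g(k)=\int_\T g(\theta)e^{-ik\theta}\,dm$. For a complex sequence $a=(a_k)_{k\ge1}\in\ell^1$, define
\begin{equation}\label{eq:weight}
        \psi_a(\theta):=\re\sum_{k\ge1}a_ke^{ik\theta},\qquad
        w_a:=e^{\psi_a},\qquad
        Z_n(a):=\int_\T\prod_{j=0}^{n-1}w_a\circ T^j\,dm.
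\end{equation}
Both $\psi_a$ and $w_a$ belong to the Wiener algebra of absolutely convergent Fourier series. Thus the matrix
\begin{equation}\label{eq:matrix}
        A(a)_{k,l}:=\widehat{w_a}(Dk-l),\qquad k,l\in\Z,
\end{equation}
defines a bounded operator on $\ell^1(\Z)$. We write $P(T,\psi)$ for the topological pressure of a continuous function $\psi$.

\begin{lemma}\label{lem:growth-rate}
For $a\in\ell^1$ we have $Z_n(a)=(A(a)^n)_{0,0}$. The limit
\begin{equation}\label{eq:lambda}
        \lambda(a):=\lim_{n\to\infty}Z_n(a)^{1/n}
\end{equation}
exists and is positive, and $P(T,\psi_a)=\log D+\log\lambda(a)$.
\end{lemma}

\begin{proof}
Let $Lg(\theta)=D^{-1}\sum_{T\eta=\theta}w_a(\eta)g(\eta)$. A change of variables gives
\[
        \int_\T h\,Lg\,dm=\int_\T(h\circ T)\,w_ag\,dm.
\]
Iteration yields $\int L^n1\,dm=Z_n(a)$. The choice $h=e^{-ik\theta}$ yields, for $g$ in the Wiener algebra,
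\[
        \widehat{Lg}(k)=\widehat{w_ag}(Dk)=\sum_{l\in\Z}A(a)_{k,l}\,\widehat g(l).
\]
This proves the first assertion.

Put $\Psi_n=\sum_{j<n}\psi_a\circ T^j$. The pressure for the expanding map $T$ is $\lim_n n^{-1}\log\sum_I\exp(\sup_I\Psi_n)$, where $I$ runs over the $D^n$ arcs cut out by $T^{-n}(0)$. By uniform continuity of $\psi_a$, the oscillation of $\Psi_n$ on these arcs is $o(n)$, uniformly in $I$. The sum therefore equals $e^{o(n)}D^nZ_n(a)$, which proves the rest.
\end{proof}

When $A(a)$ has nonnegative entries, we call $\lambda(a)$ its Perron value. No eigenvector will be needed.

\subsection{The dimension equation}

We quote one result from dimension theory. It is due to Bowen and Ruelle \cite{Bowen1979,Ruelle1982} in the hyperbolic case and to Denker and Urba\'nski \cite{DenkerUrbanski1991,DenkerUrbanski1992} in the parabolic case; see also \cite{McMullen2000,Urbanski2003}.

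\begin{proposition}\label{prop:bowen}
Let $f$ be a polynomial of degree at least two whose Julia set $J$ contains no critical point. Then $\dimH J$ is the smallest zero on $[0,\infty)$ of the continuous function $t\mapsto P(f|_J,-t\log|f'|)$. Moreover, the box dimension of $J$ exists and equals $\dimH J$.
\end{proposition}

\begin{proposition}\label{prop:dimension-equation}
Let $|c|\le c_*$. Then $d(c)\ge1$ and
\begin{equation}\label{eq:dimension-equation}
        \lambda\bigl(d(c)\,v(c)\bigr)=D^{d(c)-1}.
\end{equation}
Furthermore, for $t>0$,
\begin{equation}\label{eq:dimension-test}
        \lambda(t\,v(c))<D^{t-1}\quad\Longrightarrow\quad d(c)<t.
\end{equation}
\end{proposition}

\begin{proof}
Since $J_c$ is a Jordan curve, $d(c)\ge1$. By \eqref{eq:trapping}, the critical point $0$ is not in $J_c$, so Proposition~\ref{prop:bowen} applies. Pressure is invariant under topological conjugacy and under the addition of a continuous coboundary. Proposition~\ref{prop:jordan}, equation \eqref{eq:cohomology}, and Lemma~\ref{lem:growth-rate} therefore give
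\[
        P(f_c|_{J_c},-t\log|f_c'|)=\log\lambda(t\,v(c))-(t-1)\log D.
\]
This function vanishes at $d(c)$, which is \eqref{eq:dimension-equation}. It equals $\log D>0$ at $0$. If it is negative at $t$, its smallest zero lies in $(0,t)$.
\end{proof}

% ============================================================
\section{Perron comparison and strict monotonicity}
\label{sec:perron}
% ============================================================

All matrices $A(a)$ act on the same space, so they can be compared directly. We prove two entrywise inequalities. The first applies to arbitrary coefficient sequences. The second uses the particular form of $V_c$ and produces the sharp constant.

\subsection{Entrywise comparison}

\begin{lemma}\label{lem:entrywise}
Let $a,b\in\ell^1$ satisfy $|a_k|\le b_k$ for all $k$, with strict inequality for at least one $k$. Then there is $\kappa>1$ such that
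\begin{equation}\label{eq:entrywise}
        \kappa\,|A(a)_{k,l}|\le A(b)_{k,l},\qquad k,l\in\Z.
\end{equation}
\end{lemma}

\begin{proof}
Write $|a|=(|a_k|)_{k\ge1}$. The Fourier coefficients of $\psi_a$ at $k$ and $-k$ are $a_k/2$ and $\overline{a_k}/2$, and its mean is zero. Expanding $w_a=\sum_j\psi_a^j/j!$ in the Wiener algebra, we find
\begin{equation}\label{eq:majorant}
        |\widehat{w_a}(k)|\le\widehat{w_{|a|}}(k),\qquad k\in\Z.
\end{equation}
In particular, a nonnegative sequence gives a weight with nonnegative Fourier coefficients.

The sequence $h=b-|a|$ is nonnegative and nonzero, and $w_b=w_hw_{|a|}$. Keeping one term of the convolution gives
\[
        \widehat{w_b}(k)=\sum_{j\in\Z}\widehat{w_h}(j)\,\widehat{w_{|a|}}(k-j)
        \ge\widehat{w_h}(0)\,|\widehat{w_a}(k)|.
\]
Since $\psi_h$ is nonconstant and has mean zero, Jensen's inequality shows that $\kappa:=\widehat{w_h}(0)=\int e^{\psi_h}\,dm>1$.
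\end{proof}

\begin{lemma}\label{lem:sharp-entrywise}
Let $t\ge1$ and $0\le c\le c'\le c_*$. Then
\begin{equation}\label{eq:sharp-entrywise}
        0\le e^{t(c'^2-c^2)/4}A(t\,v(c))_{k,l}\le A(t\,v(c'))_{k,l},\qquad k,l\in\Z.
\end{equation}
\end{lemma}

\begin{proof}
Write
\[
        G_c(x):=e^{tV_c(x)/2}=\sum_{j\ge0}g_j(c)x^j,
\]
and set $g_j=0$ for $j<0$. By Lemma~\ref{lem:v-positive}, each $g_j$ is a polynomial in $c$ with nonnegative coefficients, and $\sum_jg_j(c_*)<\infty$. Since $w_{tv(c)}(\theta)=|G_c(e^{i\theta})|^2$, its Fourier coefficients for $c\in[0,c_*]$ are
\begin{equation}\label{eq:W-k}
        W_k(c):=\sum_{j\in\Z}g_j(c)g_{j+k}(c).
\end{equation}
This is a power series in $c$ with nonnegative coefficients that converges at $c_*$. It is therefore continuous on $[0,c_*]$ and may be differentiated term by term on $[0,c_*)$.

We need two bounds on $g_j$ for $c\ge0$. First, $\partial_cG_c=\frac t2(\partial_cV_c)G_c$ as formal power series in $x$. The series $\partial_cV_c$ has nonnegative coefficients and begins with $x$. Hence
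\begin{equation}\label{eq:g-derivative}
        g_j'(c)\ge\frac t2\,g_{j-1}(c),\qquad j\in\Z.
\end{equation}
Second, since $t\ge1$ and $v_k(c)\ge c^k/k$, we can factor
\[
        G_c(x)=(1-cx)^{-1/2}H_c(x),
\]
where $H_c$ has nonnegative Taylor coefficients. The coefficient of $x^{j+1}$ in $(1-cx)^{-1/2}$ is that of $x^j$ multiplied by $c(j+\frac12)/(j+1)\ge c/2$. Thus $(1-cx/2)(1-cx)^{-1/2}$ has nonnegative coefficients, and so does $(1-cx/2)G_c(x)$. In other words,
\begin{equation}\label{eq:g-ratio}
        g_{j+1}(c)\ge\frac c2\,g_j(c),\qquad j\in\Z.
\end{equation}

Differentiate \eqref{eq:W-k}, apply \eqref{eq:g-derivative}, shift the summation index, and then apply \eqref{eq:g-ratio}:
\[
        W_k'
        \ge\frac t2\sum_j\bigl(g_{j-1}g_{j+k}+g_jg_{j+k-1}\bigr)
        =\frac t2\sum_j\bigl(g_jg_{j+k+1}+g_{j+1}g_{j+k}\bigr)
        \ge\frac{tc}2\,W_k.
\]
Consequently $e^{-tc^2/4}W_k(c)$ is nonnegative and nondecreasing on $[0,c_*]$ for every $k\in\Z$. This is \eqref{eq:sharp-entrywise}.
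\end{proof}

\subsection{Comparison of Perron values}

\begin{proposition}\label{prop:perron}
Under the hypotheses of Lemma~\ref{lem:entrywise},
\begin{equation}\label{eq:strict-perron}
        \lambda(a)<\lambda(b).
\end{equation}
Under the hypotheses of Lemma~\ref{lem:sharp-entrywise},
\begin{equation}\label{eq:sharp-perron}
        e^{t(c'^2-c^2)/4}\lambda(t\,v(c))\le\lambda(t\,v(c')).
\end{equation}
\end{proposition}

\begin{proof}
Suppose that $\kappa|A(a)_{k,l}|\le A(b)_{k,l}$ for some $\kappa>0$ and all $k,l$. By Lemma~\ref{lem:growth-rate},
\[
        \kappa^nZ_n(a)
        \le\kappa^n\sum_{k_1,\ldots,k_{n-1}\in\Z}
        |A(a)_{0,k_1}A(a)_{k_1,k_2}\cdots A(a)_{k_{n-1},0}|
        \le Z_n(b).
\]
Taking $n$-th roots gives $\kappa\lambda(a)\le\lambda(b)$. Since $\lambda(a)>0$, both assertions follow from the corresponding entrywise inequalities.
\end{proof}

\subsection{Proof of strict monotonicity}

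\begin{proof}[Proof of Theorem~\ref{thm:monotonicity}]
Let $0\le c<c'\le c_*$, and put $t=d(c)$ and $t'=d(c')$. By Lemma~\ref{lem:v-positive}, $0\le v_k(c)\le v_k(c')$ for all $k$, with strict inequality for $k=1$. Equations \eqref{eq:strict-perron} and \eqref{eq:dimension-equation} give
\[
        \lambda(t'v(c))<\lambda(t'v(c'))=D^{t'-1}.
\]
Hence $t<t'$ by \eqref{eq:dimension-test}. We can now apply \eqref{eq:strict-perron} to $t\,v(c')$ and $t'v(c')$, followed by \eqref{eq:sharp-perron}:
\[
        D^{t'-1}=\lambda(t'v(c'))>\lambda(t\,v(c'))
        \ge e^{t(c'^2-c^2)/4}\lambda(t\,v(c))
        =e^{t(c'^2-c^2)/4}D^{t-1}.
\]
Taking logarithms and using $t\ge1$ proves \eqref{eq:main-monotonicity}.
\end{proof}

% ============================================================
\section{Convexity and the extremal directions}
\label{sec:structure}
% ============================================================

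Both parts of Theorem~\ref{thm:structure} follow from \eqref{eq:strict-perron} with a suitable choice of the dominating sequence.

\subsection{Strict convexity}

Let $0\le\alpha<\beta\le c_*$ and $0<\tau<1$. Set
\[
        c=(1-\tau)\alpha+\tau\beta,\qquad
        t=(1-\tau)d(\alpha)+\tau d(\beta),
\]
and
\[
        b=(1-\tau)d(\alpha)v(\alpha)+\tau d(\beta)v(\beta).
\]
Each $v_k$ is nonnegative, nondecreasing, and convex on $[0,c_*]$. Therefore
\[
\begin{aligned}
        b_k-t\,v_k(c)
        &\ge b_k-t\bigl[(1-\tau)v_k(\alpha)+\tau v_k(\beta)\bigr]\\
        &=\tau(1-\tau)\bigl(d(\beta)-d(\alpha)\bigr)\bigl(v_k(\beta)-v_k(\alpha)\bigr).
\end{aligned}
\]
By Theorem~\ref{thm:monotonicity}, the last expression is nonnegative for every $k$ and positive for $k=1$. Thus $\lambda(t\,v(c))<\lambda(b)$.

On the other hand, $\psi_a$ is real linear in $a$. H\"older's inequality in \eqref{eq:weight}, together with \eqref{eq:dimension-equation}, gives
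\[
        \lambda(b)\le\lambda\bigl(d(\alpha)v(\alpha)\bigr)^{1-\tau}\lambda\bigl(d(\beta)v(\beta)\bigr)^{\tau}=D^{t-1}.
\]
It follows from \eqref{eq:dimension-test} that $d(c)<t$, which is strict convexity.

\subsection{Complex parameters}

If $\omega^{D-1}=1$, then $f_{\omega c}(\omega z)=\omega f_c(z)$, so $J_{\omega c}=\omega J_c$. This gives $d(c)=d(|c|)$ whenever $c^{D-1}\in[0,\infty)$.

Suppose now that $|c|\le c_*$ and $c^{D-1}\notin[0,\infty)$. Lemma~\ref{lem:v-positive} gives $|v_k(c)|\le v_k(|c|)$ for all $k$. By \eqref{eq:v-values},
\[
        |v_{D+1}(c)|=|c|^2\Bigl|\frac1D+\frac{c^{D-1}}{D+1}\Bigr|<v_{D+1}(|c|).
\]
With $t=d(|c|)$, we obtain $\lambda(t\,v(c))<\lambda(t\,v(|c|))=D^{t-1}$, and hence $d(c)<d(|c|)$ by \eqref{eq:dimension-test}. Theorem~\ref{thm:structure} is proved.\qed

% ============================================================
\section{The sharp bound for non-autonomous iteration}
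\label{sec:nonautonomous}
% ============================================================

When $\delta=c_*$, the compositions $F_n$ need not expand uniformly, and we do not use a pressure formula for $J_\bc$. The coefficient comparison instead produces a finite measure near $J_\bc$. This measure has positive upper density at every point whose orbit stays a definite distance from $\Delta$ infinitely often, and the other points form a countable set. The same dichotomy is familiar for a single parabolic map \cite{DenkerUrbanski1991,McMullen2000}.

Throughout this section, $|c_n|\le\delta\le c_*$ for all $n$, and $t>d(\delta)$ is fixed.

\subsection{Integral means}

Let $\mu_\bc$ be the measure with density $\dist(z,J_\bc)^{t-2}$ with respect to area on the bounded set $\Phi_\bc(\{1<|\zeta|<2\})$.

\begin{lemma}\label{lem:finite-measure}
For every $\rho>1$,
\begin{equation}\label{eq:integral-means}
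        \int_\T|\Phi_\bc'(\rho e^{i\theta})|^t\,dm\le\int_\T|\Phi_\delta'(\rho e^{i\theta})|^t\,dm.
\end{equation}
Consequently, $\mu_\bc$ is a finite measure.
\end{lemma}

\begin{proof}
Differentiating \eqref{eq:bottcher} gives $\Phi_\bc'(1/x)=e^{(D-1)U_\bc(x)}\Phi_{S\bc}'(1/x^D)$. Since $\Phi_\bb'(\zeta)\to1$ as $\zeta\to\infty$, uniformly in $\bb\in\Sigma$, iteration yields
\[
        \Phi_\bc'(1/x)^{t/2}=\exp\Bigl(\frac{t(D-1)}2\sum_{n\ge0}U_{S^n\bc}(x^{D^n})\Bigr),\qquad |x|<1.
\]
By Lemma~\ref{lem:u-positive}, $|u_k(S^n\bc)|\le u_k(\delta)$. Each Taylor coefficient of this function is therefore bounded in modulus by the corresponding coefficient for the constant sequence $\delta$. Parseval's identity gives \eqref{eq:integral-means}.

Koebe's one-quarter theorem, applied to $\Phi_\bc$ and to its inverse, gives
\[
        \tfrac14(|\zeta|-1)|\Phi_\bc'(\zeta)|\le\dist(\Phi_\bc(\zeta),J_\bc)\le4(|\zeta|-1)|\Phi_\bc'(\zeta)|.
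\]
Thus the total mass of $\mu_\bc$ is comparable to
\[
        \int_1^2(\rho-1)^{t-2}\int_\T|\Phi_\bc'(\rho e^{i\theta})|^t\,dm\,d\rho,
\]
and by \eqref{eq:integral-means} it suffices to prove that $\mu_\delta$ is finite. Choose $s\in(d(\delta),t)$. By Proposition~\ref{prop:bowen}, $J_\delta$ has box dimension $d(\delta)$, so its $2^{-k}$-neighborhood has area $O(2^{-k(2-s)})$. The set where $2^{-k-1}<\dist(z,J_\delta)\le2^{-k}$ therefore has $\mu_\delta$-measure $O(2^{-k(t-s)})$. These bounds are summable over $k\ge0$.
\end{proof}

\subsection{Conical and exceptional points}

For $z\in J_\bc$ write $z_n=F_n(z)$. Then $z_n\in J_{S^n\bc}$, so $|z_n|\ge r_*$ by \eqref{eq:trapping}. Define
\[
        X_\bc:=\{z\in J_\bc:|z_n|\to r_*\}.
\]

\begin{lemma}\label{lem:exceptional}
The set $X_\bc$ is at most countable.
\end{lemma}

\begin{proof}
Let $z\in X_\bc$ and $\xi_n=z_n/|z_n|$. From $z_n=z_{n-1}^D+c_n$ we get
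\[
        \re(\overline{\xi_n}c_n)\ge|z_n|-|z_{n-1}|^D\longrightarrow r_*-r_*^D=c_*.
\]
Since $|c_n|\le c_*$, this forces $\overline{\xi_n}c_n\to c_*$. Hence $z_n-(r_*/c_*)c_n\to0$. In particular, any two points $z=\gamma_\bc(\theta)$ and $z'=\gamma_\bc(\theta')$ of $X_\bc$ satisfy $z_n-z_n'\to0$.

For $\varepsilon>0$, the function $|\gamma_\bb(\varphi)-\gamma_\bb(\varphi')|$ is continuous and positive on the compact set where $\bb\in\Sigma$ and $\dist_\T(\varphi,\varphi')\ge\varepsilon$, by Lemma~\ref{lem:u-positive} and Proposition~\ref{prop:jordan}. It is therefore bounded away from zero there. By \eqref{eq:conjugacy}, we conclude that $T^n(\theta-\theta')\to0$ in $\T$. Since $0$ is a repelling fixed point of $T$, we must have $T^n(\theta-\theta')=0$ for some $n$. For fixed $\theta$, this leaves only countably many $\theta'$.
\end{proof}

\begin{lemma}\label{lem:density}
For every $z\in J_\bc\setminus X_\bc$,
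\begin{equation}\label{eq:density}
        \limsup_{r\to0}r^{-t}\mu_\bc(B(z,r))>0.
\end{equation}
\end{lemma}

\begin{proof}
There is $\eta>0$ such that $|z_n|\ge r_*+2\eta$ for infinitely many $n$. We consider only these indices. By Lemma~\ref{lem:u-positive} and compactness, we can choose $\rho>1$, and then $\kappa\in(0,\eta/2)$, such that
\[
        |\Phi_\bb(\rho\xi)-\Phi_\bb(\xi)|<\frac\eta2,\qquad
        \dist(\Phi_\bb(\rho\xi),J_\bb)\ge\kappa
\]
for all $\bb\in\Sigma$ and $|\xi|=1$. Thus there is a point $y_n\in\Phi_{S^n\bc}(\{|\zeta|=\rho\})$ with
\[
        B(y_n,\kappa)\subset\Omega_{S^n\bc}\cap B(z_n,\eta).
\]

The disk $B(z_n,2\eta)$ does not meet $\Delta$. By \eqref{eq:trapping}, it carries a univalent branch $h_n$ of $F_n^{-1}$ with $h_n(z_n)=z$. Put $p_n=h_n(y_n)$ and $\varepsilon_n=\dist(p_n,J_\bc)$. Since $h_n(B(y_n,\kappa))\subset\Omega_\bc$, Koebe's theorems give a constant $C$, independent of $n$, such that
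\[
        |p_n-z|\le C|h_n'(z_n)|\le C^2\varepsilon_n.
\]
By \eqref{eq:bottcher}, $p_n\in\Phi_\bc(\{|\zeta|=\rho^{1/D^n}\})$, so $\varepsilon_n\to0$. For large $n$, the disk $B(p_n,\varepsilon_n/2)$ lies in $\Phi_\bc(\{1<|\zeta|<2\})$, and its $\mu_\bc$-measure is comparable to $\varepsilon_n^t$. This disk is contained in $B(z,(C^2+1)\varepsilon_n)$, which proves \eqref{eq:density}.
\end{proof}

\subsection{Proof of the dimension bound}

\begin{proof}[Proof of Theorem~\ref{thm:nonautonomous}]
Proposition~\ref{prop:jordan} shows that $J_\bc$ is a Jordan curve. For $k\ge1$, let $Y_k$ be the set of points of $J_\bc$ at which the upper limit in \eqref{eq:density} exceeds $1/k$. Given $\varepsilon>0$, the $5r$-covering lemma provides disjoint disks $B(x_i,r_i)$ such that $r_i<\varepsilon$, $r_i^t\le k\mu_\bc(B(x_i,r_i))$, and $Y_k\subset\bigcup_iB(x_i,5r_i)$. Then $\sum_ir_i^t\le k\mu_\bc(\C)$. By Lemma~\ref{lem:finite-measure}, $Y_k$ has finite $t$-dimensional Hausdorff measure.

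By Lemmas~\ref{lem:exceptional} and~\ref{lem:density}, the sets $Y_k$ cover all but countably many points of $J_\bc$. Hence $\dimH J_\bc\le t$. Letting $t$ decrease to $d(\delta)$ gives \eqref{eq:nonautonomous-bound}.
\end{proof}

\appendix

% ============================================================
\section{Injectivity of the boundary correspondence}
\label{app:jordan}
% ============================================================

The argument below uses only \eqref{eq:trapping} and Lemmas~\ref{lem:bottcher} and~\ref{lem:u-positive}. We first find a bounded domain that accumulates on the whole Julia set. Two external rays with a common landing point would then separate this domain from part of $J_\bc$.

\begin{lemma}\label{lem:inner-domain}
For $\bc\in\Sigma$, the set $Q:=\bigcup_{n\ge1}F_n^{-1}(\Delta)$ is open and connected, is disjoint from $\overline{\Omega_\bc}$, and satisfies $J_\bc\subset\overline Q$.
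\end{lemma}

\begin{proof}
The union is increasing because $f_{c_n}(\Delta)\subset\Delta$. Each component of $F_n^{-1}(\Delta)$ is simply connected by the maximum principle. If there are $p$ components, the Riemann--Hurwitz formula shows that together they contain $D^n-p$ critical points, counted with multiplicity. By \eqref{eq:trapping}, they contain all $D^n-1$ finite critical points, so $p=1$. Thus $Q$ is open and connected. Its points have bounded orbits, so it does not meet $\overline{\Omega_\bc}$.

Suppose that a disk $B$ centered at a point of $J_\bc$ misses $Q$. Then $|1/F_n|\le1/r_*$ on $B$, and $1/F_n\to0$ on the nonempty open set $B\cap\Omega_\bc$. By Vitali's theorem, $1/F_n\to0$ on all of $B$. Hence $B\subset\Omega_\bc$, which is impossible because its center is a boundary point of this open set.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:jordan}]
Since $\gamma_\bc$ is continuous and onto, it suffices to prove injectivity. Suppose that $\Phi_\bc(\xi)=\Phi_\bc(\xi')=p$ for distinct points $\xi,\xi'$ of the unit circle. The images of the radial rays from $\xi$ and $\xi'$, together with $p$ and $\infty$, form a Jordan curve $\Gamma$ on the sphere. It satisfies $\Gamma\cap J_\bc=\{p\}$ and $\Gamma\cap Q=\emptyset$. The images of the two open sectors between the rays lie in different components of the complement of $\Gamma$.

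Since $Q$ is connected, one of these components, say $W$, misses $Q$. By Lemma~\ref{lem:inner-domain}, $W$ also misses $J_\bc$. The circular arc bounding the corresponding sector is mapped into $\overline W\cap J_\bc=\{p\}$. Thus $\Phi_\bc$ is constant on an arc of the unit circle. By Schwarz reflection it is constant everywhere, a contradiction.
\end{proof}

\section*{Statement on the use of AI tools}
This manuscript, including its proofs, was written by a large language model. No proof depends on numerical computation.

\end{document}
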